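# KMS states and their factors for all finite-dimensional product systems over ℕᵏ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Thomsen determined the KMS states of all generalized gauge actions on the C\*-algebra of a finite graph. We extend their theorem to every product system over $\mathbb N^k$ of finite-dimensional correspondences over $\mathbb C^V$, every quasi-free dynamics and every real inverse temperature. This includes all twisted finite higher-rank graphs, and systems with no underlying graph. We also compute the factors of the extremal states, which can be of type III₀. We answer a question of Afsar and Sims on simplicity, and show that uniqueness of the KMS state is undecidable in rank two.

## 1. Introduction

### 1.1 Previous results

The main theorem of [CT] describes the $\beta$-KMS states on the C\*-algebra of any finite graph, for any real function on the edges. Certain sinks and components each give one extremal state, and certain circular components give a circle of them. The strongest results I know in higher rank are the following.

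* Christensen [C1, C2], extending [aHLRS], treats all finite $k$-graphs. There is no twist, and the energy of a path depends only on its degree.
* Farsi, Gillaspy, Larsen and Packer [FGLP], following McNamara, allow dynamics built from non-negative weight functors. The $k$-graph is strongly connected and untwisted.
* Afsar and Sims [AS] allow a twist, for strongly connected $k$-graphs with the preferred dynamics. They describe KMS states by invariant measurable fields of traces, and ask whether simplicity implies uniqueness of the KMS state.
* Kakariadis [Kak] treats finite-rank product systems over general coefficient algebras, with energy depending only on the degree (see also [ALN]). He parametrizes the gauge-invariant KMS states by traces. The remaining ones are described in terms of KMS states of subalgebras.
* Factor types were computed in [LLNSW] for untwisted strongly connected $k$-graphs with the preferred dynamics, and in [Th] for generalized gauge actions on simple graph algebras.

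We classify all KMS states with no restriction on connectivity, energy or twist, and allow arbitrary unitary commutation relations.

### 1.2 Setting

Fix a finite set $V$. Elements of $\{1,\dots,k\}$ are called *colours*. For a set $I$ of colours, view $\mathbb N^I\subseteq\mathbb N^k$ and put $1_I=\sum_{i\in I}e_i$. Inner products are linear in the second variable.

A *finite product system* consists of finite-dimensional Hilbert spaces $X_n=\bigoplus_{v,w\in V}X_n(v,w)$, $n\in\mathbb N^k$, with an associative bilinear multiplication such that:

* $X_0$ has orthonormal basis $V$, with $v\in X_0(v,v)$. Left and right multiplication by $v$ are the projections onto $\bigoplus_wX_n(v,w)$ and $\bigoplus_wX_n(w,v)$.
* Multiplication induces unitaries $\bigoplus_uX_m(v,u)\otimes X_n(u,w)\to X_{m+n}(v,w)$.

Zero spaces are allowed. A *morphism* $R:X_m\to X_n$ is a linear map sending each $X_m(v,w)$ into $X_n(v,w)$. We define $R\otimes R'$ by $(R\otimes R')(\xi\xi')=(R\xi)(R'\xi')$, and write $1_l$ for the identity of $X_l$.

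The Nica–Toeplitz algebra $\mathcal T$ is universal for elements $S_\xi$, linear in $\xi\in X_n$, such that the $p_v=S_v$ are projections with sum $1$ and
$$S_\xi S_\eta=S_{\xi\eta},\qquad S_\xi^*S_\eta=\sum_w\langle\xi w,\eta w\rangle p_w\quad(\xi,\eta\in X_n),\qquad Q_mQ_n=Q_{m\vee n}.$$
Here $Q_n=\sum_\mu S_\mu S_\mu^*$, summed over an orthonormal basis of $X_n$. Put $q_F=\prod_{j\in F}(1-Q_{e_j})$. The gauge action of $\mathbb T^k$ is $\gamma_\zeta(S_\xi)=\zeta^nS_\xi$ for $\xi\in X_n$.

An *energy* is a family of self-adjoint morphisms $H_n$ of $X_n$ with $H_{m+n}=H_m\otimes1_n+1_m\otimes H_n$. It defines the dynamics $\alpha_t(S_\xi)=S_{e^{itH}\xi}$. Fix $\beta\in\mathbb R$; as in [CT], the $0$-KMS states are the traces. Put
$$D_n=e^{-\beta H_n},\qquad B_i(v,w)=\operatorname{Tr}\big(D_{e_i}|_{X_{e_i}(v,w)}\big).$$
The matrices $B_i$ commute, and $B^n=\prod_iB_i^{n_i}$ has entries $\operatorname{Tr}(D_n|_{X_n(v,w)})$.

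A finite $k$-graph $\Lambda$ with a $\mathbb T$-valued 2-cocycle $c$ gives the system $X_n=\ell^2(\Lambda^n)$ with $\delta_\lambda\delta_\mu=c(\lambda,\mu)\delta_{\lambda\mu}$. Every functor $\Lambda\to\mathbb R$ is then an energy. We read paths from left to right, as in [CT], so our initial vertex is the "range" of the $k$-graph literature.

### 1.3 Results

Write $v\to_Iw$ if $X_n(v,w)\ne0$ for some $n\in\mathbb N^I$, allowing $n=0$. The classes of mutual reachability are the *$I$-components*. For such a class $C$, let $\overline C^I$ be the set of $v$ with $v\to_Iw$ for some $w\in C$. Let $\overline C$ be the set of vertices that reach $C$ using any colours.

Put $B_I=|I|^{-1}\sum_{i\in I}B_i$ and $B_\emptyset=1$. Square brackets denote principal submatrices, and $\rho$ is the spectral radius, taken to be $0$ for the empty matrix. The pair $a=(I,C)$ is *admissible* if

* (a) $\rho(B_i[C])=1$ for $i\in I$;
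* (b) $\rho(B_I[\overline C^I\setminus C])<1$;
* (c) $\rho(B_j[\overline C])<1$ for $j\in J:=\{1,\dots,k\}\setminus I$.

For admissible $a$ there is a vector $h^a\geq0$, unique up to scale, with support $\overline C^I$ and $B_ih^a=h^a$ for $i\in I$ (see §2). Put
$$\psi^a=\sum_{n\in\mathbb N^J}B^nh^a,\qquad q_a=\sum_{v\in C}p_vq_J,\qquad Y_n=\bigoplus_{v,w\in C}X_n(v,w)\quad(n\in\mathbb N^I),$$
with $h^a$ scaled so that $\psi^a$ is a probability vector. The $Y_n$ form a product system over $\mathbb N^I$.

For $t\in\mathbb R$, call a morphism $R:Y_m\to Y_n$ *$t$-flat* if
$$R\otimes1_l=D_l^{it}\otimes R\qquad\text{for all }l\in\mathbb N^I .$$
It suffices to check the generators $l=e_j$, $j\in I$, so this is a finite linear system. *Flat* means $0$-flat. Define
$$P_a=\{m-n:\text{there is a non-zero flat }Y_m\to Y_n\},$$
$$T_a=\{t:\text{there is a non-zero $t$-flat }Y_m\to Y_n\text{ for some }m,n\}.$$
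The definition of $P_a$ does not involve $H$ or $\beta$. A *framing* of $a$ is a family of flat unitaries $U_{m,n}:Y_m\to Y_n$, for $m-n\in P_a$, with
$$U_{n,r}U_{m,n}=U_{m,r},\qquad U_{l+m,l+n}=1_l\otimes U_{m,n}.$$
We set $U_{m,n}=0$ when $m-n\notin P_a$.

**Theorem A.** Let $X$ be any finite product system, $H$ any energy and $\beta\in\mathbb R$.

1. For admissible $a$, the set $P_a$ is a group, framings exist, and $\widehat{P_a}$ acts freely and transitively on them.
2. The extremal $\beta$-KMS states of $\mathcal T$ correspond bijectively to pairs $(a,U)$, with $a$ admissible and $U$ a framing. The state $\omega=\omega_{a,U}$ is determined by
$$\omega(p_v)=\psi^a_v,\qquad \omega(q_aS_\xi S_\eta^*)=h^a_w\langle\eta,U_{m,n}D_m\xi\rangle\quad(\xi\in Y_mw,\ \eta\in Y_n),$$
and formula (8) below gives all its other values.
3. The $\beta$-KMS simplex is affinely homeomorphic to the simplex of probability measures on $\bigsqcup_a\widehat{P_a}$.
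4. The state $\omega_{a,U}$ vanishes on a gauge-invariant ideal $\mathfrak J$ if and only if $q_a\notin\mathfrak J$.

Part 4 covers the Cuntz–Krieger and Cuntz–Nica–Pimsner quotients. It is made explicit for twisted $k$-graphs in §7, where we also recover [CT].

Call $a$ *circular* if $\dim vY_{e_i}=1$ for all $v\in C$ and $i\in I$.

**Theorem B.** The factor $M$ generated by the GNS representation of $\omega_{a,U}$ is injective.

1. If $a$ is circular, then $M$ has type I when $P_a$ has finite index in $\mathbb Z^I$, and type II otherwise.
2. If $a$ is not circular, then $T_a$ is a finitely generated group with $\operatorname{rank}T_a+\operatorname{rank}P_a\le|I|$. The factor $M$ has type III, and its flow of weights is the translation flow on the torus dual to $T_a$. Thus $M$ has type III₁ if $T_a=0$, type III$_\lambda$ if $T_a=\frac{2\pi}{\log\lambda}\mathbb Z$, and type III₀ if $\operatorname{rank}T_a\ge2$.
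3. Every finitely generated subgroup of $\mathbb R$ occurs as $T_a$ for a twisted one-vertex higher-rank graph. Type III₀ occurs already for a twisted 2-graph.

**Theorem C.** Suppose $V$ is a single $\{1,\dots,k\}$-component and $\rho(B_i)=1$ for all $i$. Let $a=(\{1,\dots,k\},V)$, and let $\mathcal O$ be the quotient of $\mathcal T$ by the relations $Q_{e_i}=1$. The following are equivalent:

* (i) $\mathcal O$ is simple;
* (ii) $\mathcal O$ has trivial centre;
* (iii) $P_a=0$;
* (iv) $\mathcal O$ has a unique $\beta$-KMS state.

For twisted $k$-graphs with the preferred dynamics, (i)⇒(iv) answers the question of [AS].

**Theorem D.** No algorithm decides, given a finite one-vertex 2-graph $\Lambda$, whether $C^*(\Lambda)$ is simple, or whether the dynamics $t\mapsto\gamma_{(e^{it},e^{it})}$ has a unique KMS state.

Membership of a given element in $P_a$ is tested by one finite linear system (§4). Theorem D shows that, unlike in rank one, the whole group cannot be computed in general.

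To my knowledge Theorems A–D are new, apart from the special cases in §1.1. Section 2 adapts arguments of [CT, C1, C2]. The main new tool is Lemma 5, which replaces the measure-theoretic study of periodic paths. The word "flat", and the idea that a commutant should be visible at a finite level, are borrowed from Ocneanu's compactness argument in subfactor theory.

## 2. Gauge orbits of extremal states

Fix orthonormal bases $E_n$ of $X_n$ consisting of eigenvectors of $H_n$, with each $\mu\in E_n$ lying in some $X_n(\mu^-,\mu^+)$. Write $D\mu=d(\mu)\mu$. The composable products from $E_m$ and $E_n$ form another such basis of $X_{m+n}$.

For $\xi\in X_m$ and $\eta\in X_n$ we have
$$S_\xi^*S_\eta=S_\xi^*Q_{m\vee n}S_\eta\in\operatorname{span}S_{X_{m\vee n-m}}S^*_{X_{m\vee n-n}}.\tag{1}$$
So the elements $S_\xi S_\eta^*$ span a dense \*-subalgebra. Also $Q_{m+l}S_\xi=S_\xi Q_l$, and hence
$$q_FS_\xi=S_\xi q_F\ \text{ if $m$ vanishes on }F,\qquad q_FS_\xi=0\ \text{ otherwise}.\tag{2}$$

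A state $\varphi$ is $\beta$-KMS exactly when $\varphi(S_\xi x)=\varphi(xS_{D\xi})$ for all $\xi$ and $x$. We use the following standard facts [BR, §5.3]. The KMS states form a metrizable Choquet simplex, whose extreme points are the factorial ones. The normal extension of a KMS state to its GNS von Neumann algebra is faithful, with modular group $\sigma_t(S_\xi)=S_{D^{it}\xi}$.

The *vector* of a KMS state $\varphi$ is $\psi=(\varphi(p_v))_v$. By the KMS condition, it determines $\varphi(S_\xi S_\eta^*)$ when $\xi,\eta$ have equal degree. So it determines the gauge average $\bar\varphi$. Moreover $\varphi(p_vQ_n)=(B^n\psi)_v$, which gives
$$\varphi(p_vq_F)=\Big(\prod_{j\in F}(1-B_j)\psi\Big)_v.\tag{3}$$
Let $K$ be the compact convex set of probability vectors for which the right side of (3) is non-negative for all $v$ and $F$.

**Lemma 1.** Every $\psi\in K$ is the vector of a KMS state.

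*Proof.* For $0<r<1$ put $\varepsilon=\prod_j(1-rB_j)\psi$. Since $1-rB_j=(1-r)+r(1-B_j)$, we have $\varepsilon\ge0$. Since $0\le B^n\psi\le\psi$, telescoping gives $\sum_nr^{|n|}B^n\varepsilon=\psi$.

Let $\mathcal T$ act on $\bigoplus_nX_n$ by left multiplication, and define $\varrho\mu=r^{|n|}d(\mu)\varepsilon_{\mu^+}\mu$ for $\mu\in E_n$. Then $\operatorname{Tr}(\varrho p_v)=\psi_v$, and $\varrho S_\xi=r^{|m|}S_{D\xi}\varrho$ for $\xi\in X_m$. Any weak\* cluster point of the states $\operatorname{Tr}(\varrho\,\cdot)$ as $r\to1$ is therefore KMS with vector $\psi$. ∎

We need two facts about non-negative matrices.

**(PF)** Commuting non-negative matrices with irreducible sum have common strictly positive left and right eigenvectors, with their spectral radii as eigenvalues. This holds because the Perron eigenspaces of the sum are one-dimensional. It applies to the $B_i[C]$, $i\in I$, since an $I$-coloured path between vertices of $C$ stays in $C$.

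**(FV)** The Frobenius–Victory theorem [CT, Lemma 3.4 and Theorem 3.5], applied to $B_I$, says the following. Call $C$ *harmonic* if $\rho(B_I[C])=1$ and (b) holds. Each harmonic $C$ has a non-negative $B_I$-fixed vector $h^C$ with support $\overline C^I$. Every non-negative fixed vector is uniquely a non-negative combination of these.

For $i\in I$, the vector $B_ih^C$ is $B_I$-fixed and supported in $\overline C^I$, which contains no other harmonic class. So it is a multiple of $h^C$. Restricting to $C$ shows that the multiple is $\rho(B_i[C])$. Hence the non-negative vectors fixed by all $B_i$, $i\in I$, are the non-negative combinations of those $h^C$ for which (a) and (b) hold.

This gives $h^a$. The series for $\psi^a$ converges by (c), and
$$\prod_{j\in F}(1-B_j)\psi^a=\begin{cases}\sum_{n\in\mathbb N^{J\setminus F}}B^nh^a&\text{if }F\subseteq J,\\0&\text{otherwise.}\end{cases}\tag{4}$$
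In particular $\psi^a\in K$.

**Lemma 2.** The map $a\mapsto\psi^a$ is a bijection from the admissible pairs onto the extreme points of $K$.

*Proof.* Let $\psi$ be extreme. For each $i$, the sequence $B_i^r\psi$ decreases to a $B_i$-fixed vector $\psi'$, and $\psi-\psi'=\sum_rB_i^r(1-B_i)\psi$. Both $\psi'$ and $\psi-\psi'$ lie in the cone over $K$. Indeed, for $i\notin F$ the inequalities follow from these formulas, and for $i\in F$ the operator in (3) kills $\psi'$. By extremality, either $B_i\psi=\psi$ or $B_i^r\psi\to0$.

Let $I$ be the set of colours of the first kind. Then $h=\prod_{j\in J}(1-B_j)\psi\ge0$ is fixed by $B_i$ for $i\in I$, and telescoping gives $\psi=\sum_{n\in\mathbb N^J}B^nh$. Expand $h$ in the vectors $h^C$.

For each $C$ that occurs, $\sum_{n\in\mathbb N^J}B^nh^C$ is dominated by a multiple of $\psi$. Its support is $\overline C$, since multiplication factors every degree into its $J$-part followed by its $I$-part. As $B_j^r\psi\to0$ for $j\in J$, condition (c) follows. So $\psi$ is a convex combination of vectors $\psi^a$, and hence equals one of them.

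Conversely, suppose $\psi^a=\sum_bt_b\psi^b$ with all $t_b>0$. Then $(1-B_i)\psi^b=0$ for $i\in I$, and $B_j^r\psi^b\to0$ for $j\in J$. So every $b$ has colour set $I$. Now (4) gives $h^a=\sum t_bh^b$, and (FV) forces $b=a$. Thus the $\psi^a$ are distinct and extreme. ∎

**Lemma 3.** Taking the vector gives a bijection from gauge orbits of extremal KMS states onto $\{\psi^a\}$.

*Proof* (compare [C1, §3]). For extremal $\omega$, the unique boundary measure of $\bar\omega$ is the image of Haar measure on the orbit of $\omega$. So extremal states with the same vector lie in the same orbit.

Suppose the vector of $\omega$ is the midpoint of $\psi_1,\psi_2\in K$. By Lemma 1 there are gauge-invariant KMS states $\varphi_1,\varphi_2$ with these vectors, and their midpoint is $\bar\omega$. Their boundary measures are therefore carried by the orbit of $\omega$, so $\psi_1=\psi_2$.

Finally, the KMS states with vector $\psi^a$ form a non-empty closed face, which contains an extreme point. ∎

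## 3. Flat morphisms

Fix an admissible $a=(I,C)$. Write $h=h^a$ and $E_l^C=E_l\cap Y_l$. By (PF) and (a), there is a strictly positive vector $\tilde h$ on $C$ such that, for all $l\in\mathbb N^I$ and $v\in C$,
$$\sum_{\mu\in E^C_l,\ \mu^-=v}d(\mu)h_{\mu^+}=h_v,\qquad\sum_{\mu\in E_l^C,\ \mu^+=v}\tilde h_{\mu^-}d(\mu)=\tilde h_v.\tag{5}$$
In particular, $vY_l$ and $Y_lv$ are non-zero.

**Lemma 4.** Flat endomorphisms of $Y_m$ are scalar. Every non-zero $t$-flat morphism is a multiple of a unitary.

*Proof.* Let $W$ be a flat endomorphism. On the summand $Y_mw\otimes wY_m$ of $Y_{2m}$ we have $W\otimes1=1\otimes W$. So $W$ is a scalar $b_w$ on $Y_mw$.

If $Y_l(w,w')\ne0$, then on the non-zero space $(Y_mw)Y_l(w,w')$ the operator $W\otimes1_l$ equals $b_w$ and $1_l\otimes W$ equals $b_{w'}$. So $b$ is constant on $C$.

If $R$ is $t$-flat, then $R^*R$ and $RR^*$ are flat endomorphisms. This gives the second claim. ∎

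**Lemma 5 (rigidity).** Let $R:Y_m\to Y_n$ be a morphism. Suppose that for all $l\in\mathbb N^I$, $w\in C$, $\xi\in Y_mw$ and $\eta\in Y_nw$,
$$h_w\langle\eta,R\xi\rangle=\sum_{\mu\in E_l^C,\ \mu^-=w}d(\mu)h_{\mu^+}\big\langle\eta\mu,(D_l^{it}\otimes R)(\xi\mu)\big\rangle.\tag{6}$$
Then $R$ is $t$-flat.

*Proof.* For morphisms $R',R''$ with domain $Y_r$ and a common codomain, put
$$[R',R'']=\sum_{\xi\in E_r^C}\tilde h_{\xi^-}d(\xi)h_{\xi^+}\langle R'\xi,R''\xi\rangle=\sum_{v,w}\tilde h_vh_w\operatorname{Tr}\big(R'^*R''D_r|_{Y_r(v,w)}\big).$$
This is a positive definite inner product, independent of the eigenbasis.

Let $R_1=R\otimes1_l$ and $R_2=D_l^{it}\otimes R$, and let $\xi$ run over $E_m^C$ and $\mu$ over $E_l^C$.

* In the basis $\{\xi\mu\}$, the first identity in (5) gives $[R_1,R_1]=[R,R]$.
* In the basis $\{\mu\xi\}$, the second identity gives $[R_2,R_2]=[R,R]$.
* Taking $\eta=R\xi$ in (6), multiplying by $\tilde h_{\xi^-}d(\xi)$ and summing over $\xi$ gives $[R_1,R_2]=[R,R]$.

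Hence $[R_1-R_2,R_1-R_2]=0$. ∎

## 4. Proof of Theorem A

By Lemma 3, it suffices to study an extremal KMS state $\omega$ with vector $\psi^a$, and such a state exists. We work in its GNS factor $M$ and suppress the representation. Put $N=q_aMq_a$, and $s_\xi=S_\xi q_J$ for $\xi\in Y_n$.

### Step 1: reduction to the corner

By (3) and (4), $\omega(p_vq_J)=h_v$ and $\omega(Q_l)=1$ for $l\in\mathbb N^I$. By faithfulness, $Q_l=1$ in $M$, and $p_vq_J=0$ for $v\notin\overline C^I$.

An $I$-coloured path from $C$ that ends in $\overline C^I$ ends in $C$. So for $\xi\in X_n$, (2) gives $q_aS_\xi=0$ if $n\notin\mathbb N^I$. For $n\in\mathbb N^I$ it gives $q_aS_\xi=s_{\xi'}$, where $\xi'$ is the $Y_n$-component of $\xi$.

Thus the factor $N$ is σ-weakly spanned by the $s_\xi s_\eta^*$. The $s_\xi$ satisfy the defining relations for $Y$, and
$$\sum_{\mu\in E_l^C}s_\mu s_\mu^*=q_a\qquad(l\in\mathbb N^I).\tag{7}$$

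We claim that
$$\omega(x)=\lim_{r\to\infty}\ \sum_{n\in\mathbb N^J}\ \sum_{\mu\in E_{n+r1_I}}d(\mu)\,\omega(q_aS_\mu^*xS_\mu q_a).\tag{8}$$
For fixed $r$, the projections $S_\mu q_aS_\mu^*$ indexed by this sum are mutually orthogonal, by (1) and (2). Let $\Pi_r$ be their sum. By the KMS condition, the double sum in (8) equals $\omega(\Pi_rx)$. So it suffices to show that $\omega(\Pi_r)\to1$.

Let $h'$ equal $h$ on $\overline C^I\setminus C$ and $0$ elsewhere. Then
$$1-\omega(\Pi_r)=\Big\|\sum_{n\in\mathbb N^J}B^nB^{r1_I}h'\Big\|_1 .$$
For $i\in I$, the vector $B_ih'$ is supported in $\overline C^I\setminus C$ and is at most $h$. So $B_ih'\le h'$. It follows that $B^{r1_I}h'\le B_I^rh'$, which tends to $0$ by (b). Together with (c), this proves (8).

In particular, $\omega$ is determined by the numbers $\omega(s_\xi s_\eta^*)$.

### Step 2: inner modular automorphisms give flat morphisms

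Suppose $u\in N$ is a unitary with $us_\xi=s_{D^{it}\xi}u$ for all $\xi$. Define morphisms $R^u_{m,n}:Y_m\to Y_n$ by
$$h_w\langle\eta,R^u_{m,n}\xi\rangle=\omega(s_\eta^*us_\xi)\qquad(\xi\in Y_m(v,w),\ \eta\in Y_n(v,w)).$$
For vectors with different pairs of endpoints the right side vanishes, because each $s_v$ commutes with $u$ and lies in the centralizer of $\omega$.

For $\lambda,\lambda'\in E_l^C$ we have $s_{\lambda'}^*us_\lambda=\delta_{\lambda,\lambda'}d(\lambda)^{it}s_{\lambda^+}u$. Therefore
$$R^u_{l+m,l+n}=D_l^{it}\otimes R^u_{m,n}.\tag{9}$$
By (7) and the KMS condition,
$$\omega(s_\eta^*us_\xi)=\sum_{\mu\in E^C_l}\omega(s_\mu s_\mu^*s_\eta^*us_\xi)=\sum_{\mu\in E^C_l} d(\mu)\,\omega(s_{\eta\mu}^*us_{\xi\mu}).$$
In view of (9), this is (6). So every $R^u_{m,n}$ is $t$-flat.

They are not all zero. Otherwise the KMS condition would give $\omega(us_\xi s_\eta^*)=0$ for all $\xi,\eta$, and hence $\omega(uu^*)=0$.

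### Step 3: flat morphisms give inner modular automorphisms

Let $U:Y_m\to Y_n$ be a $t$-flat unitary. By (7),
$$u_U=\sum_{\nu\in E_m^C}s_{U\nu}s_\nu^*$$
is a unitary of $N$, and $u_Us_\xi=s_{(U\otimes1_l)\xi}$ for $\xi\in Y_{m+l}$. Flatness then gives $u_Us_\lambda s_\nu=s_{D^{it}\lambda}s_{U\nu}$. Multiplying by $s_\nu^*$ and summing over $\nu$ gives $u_Us_\lambda=s_{D^{it}\lambda}u_U$.

Steps 2 and 3, with Lemma 4, show that
$$T_a=\{t:\sigma_t|_N\text{ is inner}\}.\tag{10}$$

### Step 4: framings

Apply Step 2 with $u=q_a$ and $t=0$, and put $U_{m,n}=R^{q_a}_{m,n}$. These morphisms are flat, so they vanish for $m-n\notin P_a$. By (9), whether $U_{m,n}$ vanishes depends only on $m-n$.

If $U:Y_m\to Y_n$ is a flat unitary, then $u_U$ is central in $N$, hence scalar. Rescale $U$ so that $u_U=q_a$. Then $s_{U\xi}=s_\xi$, and so $U_{m,n}=U$.

Consequently $U_{m,n}\ne0$ for every pair with $m-n\in P_a$. Applying Lemma 4 and the previous paragraph to each such pair shows that $U_{m,n}$ is unitary and
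$$s_{U_{m,n}\xi}=s_\xi\qquad(\xi\in Y_m,\ m-n\in P_a).\tag{11}$$
In particular, membership of $g$ in $P_a$ can be tested at the single pair $(m,n)=(g_+,g_-)$.

Adjoints and composites of flat unitaries are flat, so $P_a$ is a group. The map $\xi\mapsto s_\xi$ is injective on each $Y_n$, so (9) and (11) show that $(U_{m,n})$ is a framing. The KMS condition gives the formula in part 2, and by Step 1 the framing determines $\omega$.

By Lemma 4, two framings differ by scalars, and the two framing identities say that these scalars form a character of $P_a$. Replacing $\omega$ by $\omega\circ\gamma_\zeta$ multiplies $U_{m,n}$ by $\zeta^{m-n}$. Every character of $P_a$ extends to $\mathbb Z^k$, so every framing occurs. This proves parts 1 and 2.

The stabilizer of $\omega$ in $\mathbb T^k$ is thus $P_a^\perp$, and its orbit is homeomorphic to $\widehat{P_a}$. The extreme boundary is a finite disjoint union of these compact orbits. A Choquet simplex with compact extreme boundary is the simplex of probability measures on that boundary. This proves part 3.

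### Step 5: ideals

Fix $r\in\mathbb N^k$, and for $n\le r$ put $F(n)=\{j:n_j<r_j\}$. Telescoping in each colour gives an orthogonal decomposition
$$1=\sum_{n\le r}Q_n\prod_{j\in F(n)}(1-Q_{n+e_j})=\sum_{n\le r}\sum_{\mu\in E_n}S_\mu q_{F(n)}S_\mu^*$$
in $\mathcal T$. For $\xi,\eta\in X_m$ with $m\le r$, insert the decomposition for $r-m$ between $S_\xi$ and $S_\eta^*$. This shows that the span of all such $S_\xi S_\eta^*$ is a finite-dimensional C\*-algebra. Its blocks are indexed by pairs $(n,w)$, with matrix units $S_\mu q_{F(n)}S_\nu^*$ for $\mu,\nu\in E_n$ and $\mu^+=\nu^+=w$.

So the fixed-point algebra $\mathcal T^\gamma$ is AF. A gauge-invariant ideal is generated by its intersection with $\mathcal T^\gamma$, hence by the blocks it contains. Thus:

(∗) *Every gauge-invariant ideal is generated by the projections $p_vq_F$ that it contains.*

Suppose $\omega(\mathfrak J)\ne0$. By (∗) and faithfulness on $M$, some $p_vq_F\in\mathfrak J$ has $\omega(p_vq_F)>0$. By (4), $F\subseteq J$, and there is a basis vector $\mu$ from $v$ into $C$ whose degree vanishes on $F$. Since $C$ is an $I$-component, its endpoint $w\in C$ may be prescribed. Then
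$$p_wq_J\le p_wq_F=S_\mu^*p_vq_FS_\mu\in\mathfrak J .$$
So $q_a\in\mathfrak J$. The converse holds because $\omega(q_a)>0$. This proves part 4. ∎

## 5. Proof of Theorem B

The algebra $\mathcal T$ is nuclear, because its fixed-point algebra under a compact group is nuclear [BO, Theorem 4.5.2]. So $M$ is injective. It suffices to study the corner $N$, which is isomorphic to $M$ in the type III case. The compact group $G=P_a^\perp$ preserves $\omega$ and acts on $N$, commuting with $\sigma$.

Put $A_i(v,w)=\dim Y_{e_i}(v,w)$ for $i\in I$. All row sums of $A_i$ are at least $1$. Pairing with the positive left eigenvector from (PF) shows that $\rho(A_i)\ge1$, with equality exactly when all row sums are $1$. So $a$ is circular if and only if all $\rho(A_i)=1$.

### The circular case

Here (5) gives $d(\mu)=h_{\mu^-}/h_{\mu^+}$. So $\sigma_t=\operatorname{Ad}b^{it}$ on $N$, with $b=\sum_{v\in C}h_vs_v$. Thus $\omega(b^{-1}\,\cdot)$ is a faithful finite trace.

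Let $N_{m,n}=\operatorname{span}s_{Y_m}s_{Y_n}^*$, which has dimension at most $|C|^2$. If $m-n\equiv m'-n'$ modulo $P_a$, then (7) and (11) give
$$N_{m,n}\subseteq N_{m+n',n+n'}=N_{m'+n,n+n'}\supseteq N_{m',n'} .$$
So each coset of $P_a$ contributes a finite-dimensional space. If the index is finite, $N$ is finite-dimensional.

If the index is infinite, non-zero elements $s_\xi$ with degrees in distinct cosets give infinitely many $\omega$-orthogonal vectors. Then $N$ has type II₁. This proves part 1.

### The non-circular case

Let $\mathcal E$ be the strongly connected graph with vertex set $C$ and edge set $\bigsqcup_{i\in I}E^C_{e_i}$. Extend $d$ multiplicatively to its paths. If $d=1$ on all loops, then $d(\mu)=b_{\mu^-}/b_{\mu^+}$ for some positive function $b$. Then $A_i$ is similar to $B_i[C]$, and $a$ is circular. So we may fix a loop $\lambda$, based at $v_0$, with $\tau=|\log d(\lambda)|>0$.

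Consider $\widetilde N=N\rtimes_\sigma\mathbb R$, with dual action $\theta$ and centre $Z$. The flow of weights is $\theta|_Z$, and it is ergodic [Tak, Ch. XII]. After Fourier transform, $\widetilde N\subseteq N\bar\otimes B(L^2\mathbb R)$ is generated by $1\otimes L^\infty(\mathbb R)$ and the operators $s_\mu\otimes W_{\log d(\mu)}$, where $(W_rf)(y)=f(y-r)$. The dual action is translation in $y$.

Since $L^\infty(\mathbb R)$ is maximal abelian, each $z\in Z$ is a bounded function $\mathbb R\to N$. It satisfies
$$z(y)s_\mu=s_\mu z(y-\log d(\mu))\quad\text{for almost every }y.\tag{12}$$

**Claim 1.** *$\theta_\tau$ is the identity on $Z^G$.*

By convolution, it suffices to treat $z\in Z^G$ that is norm continuous in $y$. Then (12) holds everywhere and $z(y)\in N^G$. Put $f_v(y)=\omega(s_vz(y))/h_v$. For $\mu,\nu\in E_n^C$, the KMS condition and (12) give
$$\omega(s_\mu s_\nu^*z(y))=\delta_{\mu,\nu}\,d(\mu)h_{\mu^+}f_{\mu^+}(y-\log d(\mu)).\tag{13}$$
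Summing over edges and using (7), we get
$$f_v(y)=\sum_{\mu\in\mathcal E,\ \mu^-=v}\frac{d(\mu)h_{\mu^+}}{|I|\,h_v}\,f_{\mu^+}(y-\log d(\mu)).$$

By (5), the coefficients define an irreducible finite Markov chain. Stop it at its first visit to $v_0$ at a positive time. Optional stopping for bounded martingales gives $f_v=\kappa_v*f_{v_0}$, where $\kappa_v$ is the law of $\log d$ of the stopped path from $v$.

The Choquet–Deny theorem [CD] says that a bounded continuous $f$ with $f=\kappa*f$, for a probability measure $\kappa$ on $\mathbb R$, has every point of $\operatorname{supp}\kappa$ as a period. The loop $\lambda$ is a concatenation of first-return loops. So $\tau$ is a period of $f_{v_0}$, and hence of every $f_v$.

Averaging over $G$ and using (11) shows that the elements $s_\mu s_\nu^*$ in (13) span $N^G$ σ-weakly. Faithfulness of $\omega$ now gives $z(y+\tau)=z(y)$. This proves the claim.

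**Claim 2.** *$Z$ is σ-weakly spanned by eigenvectors of $\theta$.*

The spectral subspaces $Z_\chi$, $\chi\in\widehat G$, are $\theta$-invariant and span $Z$. Fix $0\ne z\in Z_\chi$ and let $z'\in Z_\chi$. Both $\theta_s(z^*z)$ and $z'\theta_s(z)^*$ lie in $Z^G$, so Claim 1 gives
$$\theta_\tau(z')\,\theta_s(z^*z)=\theta_\tau\big(z'\theta_s(z)^*\theta_s(z)\big)=z'\,\theta_s\big(z^*\theta_\tau(z)\big).$$
Integrate over $s\in[0,\tau]$. The integrals of $\theta_s(z^*z)$ and $\theta_s(z^*\theta_\tau(z))$ are $\theta$-invariant by Claim 1. So they are scalars, and the first is non-zero.

Hence $\theta_\tau$ acts on $Z_\chi$ as a scalar $e^{ib\tau}$. Then $s\mapsto e^{-ibs}\theta_s$ is a circle action on $Z_\chi$, and Fejér's theorem proves the claim.

**The eigenvalue group.** By ergodicity, eigenvectors in $Z$ are multiples of unitaries. Since $\widetilde N^\theta=N$, the unitary eigenvectors are exactly the elements $u^*e^{ity}$, where $u$ lies in the canonical copy of $N$ and implements $\sigma_t$. By (10), the eigenvalue group is $T_a$.

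For $t\in T_a$, the implementing unitary is unique up to a scalar. It can be taken to be $u_U$ for a $t$-flat unitary $U:Y_m\to Y_n$. Recording how $G$ acts on it gives a homomorphism
$$\delta:T_a\to\mathbb Z^I/P_a,\qquad\delta(t)=n-m+P_a .$$
Since $U$ is a unitary morphism, $A^m=A^n$. So $n-m$ lies in
$$L=\Big\{g\in\mathbb Z^I:\sum_ig_i\log\rho(A_i)=0\Big\}.$$
This group contains $P_a$, and has rank at most $|I|-1$ because some $\rho(A_i)>1$.

If $\delta(t)=0$, the corresponding eigenvector lies in $Z^G$. Claim 1, applied to each loop, then gives
$$d(\lambda)^{it}=1\quad\text{for every loop $\lambda$ of }\mathcal E.\tag{14}$$
So $\ker\delta$ is cyclic. Therefore $T_a$ is finitely generated, of rank at most $|I|-\operatorname{rank}P_a$.

In particular $T_a\ne\mathbb R$, so $N$ has type III. By the Halmos–von Neumann theorem, an ergodic flow spanned by eigenfunctions is the translation flow on the dual of its eigenvalue group. This proves part 2.

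### Realization

Let $t_1,\dots,t_r\in\mathbb R$. Take the one-vertex $(r+1)$-graph $\mathbb F_2^+\times\mathbb N^r$, where $\mathbb F_2^+$ is the free monoid on two letters. At $\beta=1$, give the letters weights $d=p$ and $d=1-p$, with $0<p<1$. Give the generators $u_j$ of $\mathbb N^r$ weight $1$. Twist by the bicharacter
$$c\big((x,n),(x',n')\big)=d(x')^{\,i\sum_jn_jt_j}.$$
The pair consisting of all colours and the vertex is admissible and non-circular, with $L=0\times\mathbb Z^r$.

We have $u_j\xi=(D^{it_j}\xi)u_j$, so the morphism sending the vertex to $u_j$ is $t_j$-flat. The degrees of these morphisms generate $L$. Hence $T_a=\ker\delta+\sum_j\mathbb Zt_j$.

If $\log p/\log(1-p)$ is irrational, then (14) gives $T_a=\sum_j\mathbb Zt_j$. If $p=1/2$ and $r=1$, then $T_a=\frac{2\pi}{\log2}\mathbb Z+\mathbb Zt_1$. This has rank two when $t_1\log2/2\pi$ is irrational. This proves part 3. ∎

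## 6. Proof of Theorem C

By (c), $a$ is the only admissible pair, and its states factor through $\mathcal O$. So (iii)⇔(iv) follows from Theorem A. The implication (i)⇒(ii) is clear.

(ii)⇒(iii). The computation in Step 3 is valid in $\mathcal O$. A flat unitary $U:Y_m\to Y_n$ therefore gives a central unitary with $\gamma_\zeta(u_U)=\zeta^{n-m}u_U$. It is not scalar if $m\ne n$.

(iv)⇒(i). By (∗), a non-zero gauge-invariant ideal of $\mathcal O$ contains some $p_v$. By strong connectivity it contains every $p_w$, so it equals $\mathcal O$. The unique KMS state is gauge-invariant and factorial. Its GNS representation is therefore a faithful factor representation, and $\mathcal O$ is prime.

The remaining step is a known argument for compact group actions (cf. [OP]). Suppose $\mathfrak M$ is a non-zero proper ideal. Choose a positive $x\in\mathfrak M$ of norm one, and a neighbourhood $W$ of $1\in\mathbb T^k$ on which $\|\gamma_\zeta(x)-x\|<\frac12$. Then
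$$0\ne(x-\tfrac12)_+\in\mathfrak N:=\bigcap_{\zeta\in W}\gamma_\zeta^{-1}(\mathfrak M).$$
Finitely many translates of $W$ cover $\mathbb T^k$. The corresponding translates of $\mathfrak N$ intersect in $\bigcap_\zeta\gamma_\zeta(\mathfrak M)$, which is a proper gauge-invariant ideal and hence zero. This contradicts primeness. ∎

## 7. Twisted higher-rank graphs

Let $X$ come from $(\Lambda,c)$, and let the energy be a functor.

**The Cuntz–Krieger quotient.** The algebra $C^*(\Lambda,c)$ is a gauge-invariant quotient of $\mathcal T$. For a finite set $E$ of edges starting at $v$, the projection $\prod_{\lambda\in E}(p_v-S_\lambda S_\lambda^*)$ vanishes there exactly when every path from $v$ has a common extension with a member of $E$ [RSY, SWW]. The empty product is $p_v$.

Take $E$ to be the $J$-coloured edges at $v\in C$, so that the product is $p_vq_J$. A path has a common extension with a $j$-coloured edge exactly when it contains the colour $j$ or its endpoint emits that colour. Theorem A(4) now gives:

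*The state $\omega_{a,U}$ factors through $C^*(\Lambda,c)$ if and only if some vertex reachable from $C$ by an $I$-coloured path emits no edge with colour outside $I$.*

No local convexity assumption is needed.

**Periods.** Let $\Lambda_a$ consist of the $I$-coloured paths in $C$, and let $U:Y_m\to Y_n$ be a flat unitary. For $\mu\in\Lambda_a^m$, choose a composable $\lambda\in\Lambda_a^n$ and refactor $\mu\lambda=\lambda'\mu'$ with $\lambda'\in\Lambda_a^n$. Flatness gives $(U\delta_\mu)\delta_\lambda\in\delta_{\lambda'}Y_n$, so $U\delta_\mu$ is a multiple of $\delta_{\lambda'}$.

Thus $U\delta_\mu=b(\mu)\delta_{\vartheta\mu}$, for an endpoint-preserving bijection $\vartheta$ and phases $b$. Flatness says exactly that, whenever $\mu\lambda=\lambda'\mu'$ with $\mu,\mu'\in\Lambda_a^m$,
$$(\vartheta\mu)\lambda=\lambda'(\vartheta\mu'),\qquad b(\mu)\frac{c(\vartheta\mu,\lambda)}{c(\mu,\lambda)}=b(\mu')\frac{c(\lambda',\vartheta\mu')}{c(\lambda',\mu')}.$$
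The first condition is equivalent to $\mu x=(\vartheta\mu)x$ for all infinite paths $x$. Such a $\vartheta$ exists exactly when the shifts by $m$ and $n$ agree on infinite paths [aHLRS, §5]. When $c=1$ we may take $b=1$, and so
$$P_a=\{m-n:\text{the shifts by $m$ and $n$ agree on }\Lambda_a^\infty\}.\tag{15}$$

**Rank one.** For a finite graph, the admissible pairs that survive in its C\*-algebra are the summable sinks ($I=\emptyset$) and the harmonic components ($I=\{1\}$) of [CT]. We have $P_a=p\mathbb Z$ for a circular component of length $p$, and $P_a=0$ otherwise. With the description of these sinks and components in [CT, §4], Theorem A gives the main theorem of [CT]. It covers $\beta=0$ as well.

## 8. Proof of Theorem D

Kari and Ollinger [KO] proved that it is undecidable whether a reversible cellular automaton $F:A^{\mathbb Z}\to A^{\mathbb Z}$ has finite order. We may assume $|A|\ge2$. The inverse of $F$ can be found by search, so after grouping cells we may assume that $F$ and $F^{-1}$ have radius one.

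**Two layers of block permutations.** We use the block-representation idea of [Kar, ANW]. On $(A\times A)^{\mathbb Z}$, let $w_Z$ swap the two tracks at the cells of $Z\subseteq\mathbb Z$. Put
$$K_Z=(F^{-1}\times\mathrm{id})\,w_Z\,(F\times\mathrm{id}).$$
Then $K_ZK_{Z'}=K_{Z\cup Z'}$ for disjoint sets, and $w_{\mathbb Z}K_{\mathbb Z}=F\times F^{-1}$. The map $K_{\{j\}}$ reads and changes only cells in $[j-3,j+3]$. Therefore
$$L_0=K_{[3,8]+12\mathbb Z},\qquad L_1=w_{\mathbb Z}K_{[9,14]+12\mathbb Z}$$
apply fixed permutations to the blocks $[0,11]+12j$ and $[6,17]+12j$, respectively.

Group the cells in sixes, giving the alphabet $\Sigma=(A\times A)^6$. We obtain computable permutations $\pi_0,\pi_1$ of $\Sigma^2$ such that $L_\epsilon$ applies $\pi_\epsilon$ at all positions $(j,j+1)$ with $j\equiv\epsilon\pmod2$. The map $\Phi=L_1L_0$ is $F\times F^{-1}$, so it has finite order exactly when $F$ does.

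**The 2-graph.** Define a 2-graph $\Lambda'$ with vertex set $\mathbb Z/2$. From $\epsilon$ to $\epsilon+1$ it has one blue and one red edge for each letter of $\Sigma$. Identify the blue–red path from $\epsilon$ labelled $(x,y)$ with the red–blue path labelled $\pi_\epsilon(x,y)$. In rank two, any such bijection defines a 2-graph [KP, §6].

A two-sided path with vertex $0$ at the origin is a labelling of the grid $\mathbb Z^2$ by these squares. Consider the staircase through the points $(j,j)$ and $(j+1,j)$. Index its edges by the coordinate sum of their initial points.

Flipping all its blue–red corners applies $L_0$ to its labels. Flipping all blue–red corners of the resulting staircase applies $L_1$, and produces the original staircase translated by $(-1,1)$. These flips and their inverses sweep out each unit square exactly once. So the two-sided paths correspond bijectively to $\Sigma^{\mathbb Z}$, and the shift by $(-1,1)$ corresponds to $\Phi$.

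Let $\Lambda$ consist of the paths of $\Lambda'$ that start at $0$ and have degree in $2\mathbb N^2$, with degrees halved. It is a one-vertex 2-graph with $|\Sigma|^2$ edges of each colour. It has the same two-sided paths, and its shift by $(-1,1)$ is $\Phi^2$.

Counting dimensions shows that every period of $\Lambda$ is a multiple of $(-1,1)$. Every one-sided path extends to a two-sided one, so two shifts agree on one-sided paths exactly when they agree on two-sided paths. By (15), the period group is non-zero if and only if $F$ has finite order.

For the dynamics in Theorem D, KMS states on $C^*(\Lambda)$ exist only at $\beta=\log|\Sigma|^2$. By Theorem C, simplicity and uniqueness of the KMS state are each equivalent to $F$ having infinite order. Both are therefore undecidable. ∎
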